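\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\title[A short proof of M\"obius orthogonality to polynomials]
{A short proof that the M\"obius function is orthogonal to polynomials
over $\F_q[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Meilin's theorem that the M\"obius function of
$\F_q[x]$ does not correlate with polynomial phases. The proof gives a power
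saving, uniformly in $q$, whenever the characteristic exceeds the degree.
Beyond the known linear case, it uses only Vaughan's identity, the
Cauchy--Schwarz inequality and one algebraic identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$. For $g\in\F_q[x]$, put $\mu(g)=(-1)^k$ if
$g$ is a nonzero constant times a product of $k$ distinct monic irreducibles,
and $\mu(g)=0$ otherwise. Write $G_n=\{g:\deg g<n\}$ and
$e_p(a)=\exp(2\pi i a/p)$. We give a short proof of the following.

\begin{theorem}[M\"obius is orthogonal to polynomials]\label{main}
For every $m\ge1$ there are $c_m>0$ and $N_m$, depending only on $m$, with the
following property. Let $q$ be a power of a prime $p>m$, let
$P:\F_q[x]\to\F_q$ be a polynomial of degree at most $m$ in the coefficients of
its argument, and let $\chi$ be a character of $\F_q$. Then
\[
 \bigl|\E_{g\in G_n}\mu(g)\chi(P(g))\bigr|\le q^{-c_mn}
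 \qquad\text{for all } n>N_m .
\]
The same bound holds with $e_p(P(g))$ in place of $\chi(P(g))$, for any
polynomial map $P:\F_q[x]\to\F_p$ of degree at most $m$ over $\F_p$.
\end{theorem}

Meilin's theorem \cite[Theorem 1.1]{Me} is the bound $q^{-n^{t_m}}$, for some
$0<t_m<1$, under the hypothesis $p>2m$. Theorem \ref{main} implies it, with
$t_m=1/2$ for example, and with the same uniformity in $q$. In \cite{Me} this
estimate is applied to Gowers norms and to linear equations in irreducible
polynomials. We do not repeat those deductions. The last sentence of Theorem
\ref{main} costs nothing extra, and it covers the phases that are relevant to
Gowers norms when $q$ is not prime (see \cite[\S1]{BL}).

The analogous theorem over the integers is due to Green and Tao \cite{GT}. Over
$\F_q[x]$, the case $m=1$ was proved independently by Bienvenu and L\^e
\cite{BL} and by Porritt \cite{Po}. Bienvenu and L\^e also treated $m=2$, using
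Vaughan's identity and a bilinear Bogolyubov theorem. Meilin's argument for
general $m$ is an induction on the degree, and it rests on the deep theorem that
a biased multilinear form has small partition rank. (That theorem is now known
with linear bounds \cite{CY}.)

The closest earlier work is that of Mili\'cevi\'c and Ran\dj elovi\'c
\cite{MR}, who first obtained a power saving and the range $p>m$. They write
their proof for prime fields and remark that it works over every finite field.
It avoids partition rank and has four steps:
\begin{enumerate}
\item Vaughan's identity and Cauchy--Schwarz produce a biased form $T$ in $2m$
variables.
\item Mili\'cevi\'c's structure theorem for dense multilinear varieties,
dependent random choice and directional convolutions give a variety of biased
slices of $T$.
\item The Chevalley--Warning theorem and a special basis of $G_n$ show that the
leading form of $P$ is biased.
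\item An approximation theorem for biased forms lowers the degree of $P$.
\end{enumerate}
We keep the induction and the first step. We replace the second and third steps
by the identity in Lemma \ref{slices}, together with an application of the
induction hypothesis inside the type II sum. As far as we know, these two ideas
are new. The fourth step becomes the three-line Lemma \ref{lower}. No structure
theorem for multilinear forms or varieties is used. The only result quoted
without proof is the case $m=1$, which is also the base of the induction in
\cite{Me}.

\section{Overview of the paper}

Section \ref{notations} fixes notation. Section \ref{auxiliary} states the
linear case and proves three elementary lemmas on bias. Section \ref{proof}
proves Theorem \ref{main} by induction on $m$.

Let $Q$ be the leading $m$-linear form of $P$. If $Q$ is biased, then $e_p(P)$
is a moderate multiple of an average of phases of lower degree, and induction
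applies. If $Q$ is not biased, then the type I sums in Vaughan's identity are
small. So the real task is to bound the type II sums
$\E_{a,b}\,\mu(a)\mu(b)e_p(P(ab))$.

If such a sum is large, Cauchy--Schwarz shows that the form
\begin{equation}\label{defT}
 T(a_1,\dots,a_m;b_1,\dots,b_m)
 =\sum_{\sigma\in\Sym_m}Q(a_{\sigma(1)}b_1,\dots,a_{\sigma(m)}b_m)
\end{equation}
is biased. (The February 2024 version of \cite{Me} works with a single term of
this sum. Polarizing $P(ab)$ produces the whole sum, as in \cite{MR}.) We show
that the slice
\[
 T(d,\dots,d;b_1,\dots,b_m)=m!\,Q(db_1,\dots,db_m)
\]
is then biased for \emph{every} $d$. Induction in the variable $b$ now shows
that the type II sum was small after all.

For a general form, bias says nothing about a prescribed slice. Here it does,
because in each term of $T$ the variable $a_1$ occurs only through one product
$a_1b_j$. For $m=2$ this gives
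\begin{multline*}
 T(d,a;f_1b_1,f_2b_2)\\
 =T(df_1,a;b_1,f_2b_2)+T(df_2,a;f_1b_1,b_2)-T(df_1f_2,a;b_1,b_2).
\end{multline*}
The first argument is frozen on the left, but it contains a free variable in
every term on the right. So the left side, as a form in $f_1,f_2,a,b_1,b_2$,
inherits bias from $T$. If $f_1,f_2$ are nonzero and of small degree, the left
side is just the slice at $d$ restricted to subspaces of small codimension.
Lemma \ref{slices} carries this out for all $m$ and for all the $a_i$ at once.

\section{Notations}\label{notations}

We write $[m]=\{1,\dots,m\}$, and $A_n=x^n+G_n$ for the set of monic
polynomials of degree $n$. Unless we say otherwise, all linear algebra is over
$\F_p$.

\begin{definition}[Polynomial maps]
A \emph{polynomial map of degree at most $m$} is a function
$P:\F_q[x]\to\F_p$ of the form
\[
 P(g)=\sum_{j=0}^m Q_j(g,\dots,g),
\]
where $Q_j$ is a $j$-linear form. Since we always have $p>m$, we may take
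$Q=Q_m$ to be symmetric. We call $Q$ the \emph{leading form} of $P$; it may be
zero.
\end{definition}

On each $G_n$ this is the usual notion of a polynomial in $\F_p$-coordinates.
For fixed $d\in\F_q[x]$, the map $g\mapsto P(dg)$ again has degree at most $m$,
and its leading form is $Q(dg_1,\dots,dg_m)$. We shall bound
\[
 M_m(n)=\sup_P\bigl|\E_{g\in A_n}\mu(g)e_p(P(g))\bigr|,
\]
where $P$ runs over the polynomial maps of degree at most $m$.

\begin{definition}[Bias]
For a multilinear form $F$ on a product $V_1\times\dots\times V_r$ of finite
vector spaces, put $\bias(F)=\E_{y}\,e_p(F(y_1,\dots,y_r))$.
\end{definition}

Averaging over $y_1$ first shows that $\bias(F)$ is the probability that the
linear form $F(\cdot,y_2,\dots,y_r)$ is zero. Hence $0\le\bias(F)\le1$, and
multiplying $F$ by a nonzero scalar does not change its bias. For an $m$-linear
form $Q$ on $\F_q[x]$ and a finite subspace $U$, we write $\bias_U(Q)$ for the
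bias of $Q$ on $U^m$.

\begin{definition}[Pullbacks]
Let $F$ be a multilinear form on $V_1\times\dots\times V_t$. A \emph{pullback}
of $F$ is a multilinear form in $y=(y_1,\dots,y_r)$ of the shape
$F(L_1(y),\dots,L_t(y))$, where the variables $y_1,\dots,y_r$ are partitioned
into $t$ \emph{nonempty} blocks and $L_i$ is a $V_i$-valued multilinear map of
the variables in the $i$th block.
\end{definition}

\section{Auxiliary results}\label{auxiliary}

We start with the base of the induction.

\begin{theorem}[The linear case \cite{BL,Po}]\label{linear}
There is an absolute constant $n_1$ such that $M_1(n)\le q^{-n/6}$ for all $q$
and all $n\ge n_1$.
\end{theorem}

\begin{proof}
Every linear form on $G_{n+1}$ sends $g$ to the trace of the coefficient of
$x^{-1}$ in $\theta g$, for some $\theta\in x^{-1}\F_q[[x^{-1}]]$. So
\cite[Theorem 1]{Po} and \cite[Theorem 11]{BL} state, respectively, that
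\[
 q^nM_1(n)\le 4q^{(3n+1)/4}\bigl(3\sqrt3/2\bigr)^n\quad(n\ge3),
 \qquad
 q^nM_1(n)\ll_{\varepsilon,q}q^{(3/4+\varepsilon)n}\quad(\varepsilon>0).
\]
The first bound gives $M_1(n)\le q^{1-n/5}$ when $q\ge3^{20}$. For the finitely
many smaller $q$, the second gives $M_1(n)\le Cq^{-n/5}$ with $C$ absolute.
\end{proof}

The next lemma is standard. Its first part is also used in \cite{MR}, and its
second part is the Gowers--Cauchy--Schwarz inequality.

\begin{lemma}\label{basic}
Let $F$ be a multilinear form on $V_1\times\dots\times V_r$.
\begin{enumerate}
\item If $r\ge2$ and $U_i\le V_i$ are subspaces, then
\[
 \bias(F|_{U_1\times\dots\times U_r})\le\bias(F)\prod_{i}[V_i:U_i].
\]
\item If $\phi$ is a product of $1$-bounded functions, each independent of at
least one of $y_1,\dots,y_r$, then
\[
 \bigl|\E_y\,\phi(y)e_p(F(y))\bigr|^{2^r}\le\bias(F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
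(1) We have $\bias(F)=\E_{y_1}\bias(F(y_1,\cdot))$, and all the terms are
nonnegative. Discard those with $y_1\notin U_1$, and repeat for the other
variables.

(2) If $r=1$, then $\phi$ is constant and $\bias(F)\in\{0,1\}$. Let $r>1$.
Cauchy--Schwarz in $(y_1,\dots,y_{r-1})$ removes the factors independent of
$y_r$, and bounds the square of the average by
\[
 \E_{y_r,y_r'}\bigl|\E_{y_1,\dots,y_{r-1}}\,
 \phi'\,e_p(F(y_1,\dots,y_{r-1},y_r-y_r'))\bigr|.
\]
Here $\phi'$ is a product of $1$-bounded functions, each independent of one of
$y_1,\dots,y_{r-1}$. By Jensen's inequality and induction, the $2^{r-1}$th
power of this is at most $\E_{y_r,y_r'}\bias(F(\cdot,y_r-y_r'))=\bias(F)$.
\end{proof}

The following is a variant of the subadditivity of analytic rank, due to Gowers
and Wolf \cite{GW} and Lovett \cite{Lo}. We use the same random shift as
\cite{Lo}.

\begin{lemma}\label{pullback}
If a form $H$ in $r$ variables is a sum of $N$ pullbacks of $F$, then
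$\bias(F)^{2^rN}\le\bias(H)$.
\end{lemma}

\begin{proof}
Write $H(y)=\sum_{\nu=1}^NF(L_{\nu1}(y),\dots,L_{\nu t}(y))$, and let
$v_{\nu i}\in V_i$ be independent and uniform. For every $y$,
\[
 \bias(F)^N=\E_v\,e_p\Bigl(\sum_{\nu}
 F\bigl(L_{\nu1}(y)+v_{\nu1},\dots,L_{\nu t}(y)+v_{\nu t}\bigr)\Bigr).
\]
Average over $y$, and fix $v$ for which the average over $y$ has modulus at
least $\bias(F)^N$. The argument of $e_p$ expands as $H(y)$ plus terms that each
omit a nonempty block of variables. Now apply Lemma \ref{basic}(2).
\end{proof}

The last lemma lowers the degree. It rests on the observation, which goes back
to Bogdanov and Viola \cite{BV}, that a biased polynomial can be recovered from
its derivatives. Applied to the multilinear form, this gives an exact formula
in place of the approximation in \cite[Theorem 2]{MR}. For a different
treatment of this step, see \cite{MM}.

\begin{lemma}\label{lower}
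Let $P$ be a polynomial map of degree at most $m$ with leading form $Q$. Then
\[
 \bias_{G_n}(Q)\,\bigl|\E_{g\in A_n}\mu(g)e_p(P(g))\bigr|\le M_{m-1}(n).
\]
\end{lemma}

\begin{proof}
If $g\in A_n$ is fixed and $h$ is uniform in $A_n$, then $g-h$ is uniform in
$G_n$. So the left side equals
\[
 \bigl|\E_{h_1,\dots,h_m\in A_n}\E_{g\in A_n}\,
 \mu(g)\,e_p\bigl(P(g)-Q(g-h_1,\dots,g-h_m)\bigr)\bigr|.
\]
For fixed $h_1,\dots,h_m$, the phase has degree at most $m-1$ in $g$.
\end{proof}

\section{M\"obius is orthogonal to polynomials}\label{proof}

In the next two lemmas, $p>m\ge2$, and $k,l,D$ are positive integers with
$2mD\le\min(k,l)$. Put $K=4^{m^2+m}$ and $K'=4^mK+1$.

\begin{lemma}[Every diagonal slice is biased]\label{slices}
Let $Q$ be an $m$-linear form on $\F_q[x]$, and let $T$ be the form \eqref{defT}
on $G_k^m\times G_l^m$. Then for every $d\in A_k$,
\[
 \bias(T)^K\le m^2q^{-D}+q^{m^2D}\bias_{dG_l}(Q).
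\]
\end{lemma}

\begin{proof}
Regard $Q$ as a linear functional on the commutative ring
$R=\F_q[x]^{\otimes m}$, the tensor product being over $\F_p$. Let
$g\mapsto g^{[j]}$ be the embedding of the $j$th factor, so that
$Q(g_1,\dots,g_m)=Q(g_1^{[1]}\cdots g_m^{[m]})$. When $q=p$, this just means
that $R=\F_p[x_1,\dots,x_m]$ and $g^{[j]}=g(x_j)$.

Dividing $d$ by $x^{mD}$ with remainder, and using $k\ge2mD$, we can write
\[
 d=\sum_{z\in\{1,x^D\}}z^md_z,\qquad \deg d_z\le k-mD .
\]
The purpose of this splitting is to keep the degrees below within range.

\emph{The identity.} For $f=(f_1,\dots,f_m)\in G_D^m$, $z\in\{1,x^D\}$ and
$j\in[m]$ we have
\[
 d_z^{[j]}\prod_{t=1}^m\bigl(z^{[j]}f_t^{[t]}-f_t^{[j]}z^{[t]}\bigr)=0,
\]
because the factor with $t=j$ vanishes. Expand the product, letting $I$ be the
set of $t$ for which the second summand is chosen, and sum over $z$. The two
terms with $I=\emptyset$ add up to $d^{[j]}\prod_tf_t^{[t]}$. Therefore
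\begin{equation}\label{one}
 d^{[j]}\prod_{t=1}^mf_t^{[t]}
 =\sum_{\nu}\alpha_\nu(f)^{[j]}\prod_{t=1}^m\beta_{\nu,t}(f)^{[t]},
\end{equation}
where $\nu=(z,I)$ runs over the pairs with $\emptyset\ne I\subseteq[m]$, and
\[
 \alpha_\nu(f)=(-1)^{|I|+1}d_z\,z^{m-|I|}\prod_{t\in I}f_t,
 \qquad
 \beta_{\nu,t}(f)=\begin{cases}z&\text{if }t\in I,\\
 f_t&\text{if }t\notin I.\end{cases}
\]
Note that $\alpha_\nu$ and $\beta_{\nu,t}$ do not depend on $j$. Also
$\deg\beta_{\nu,t}(f)\le D$, and
\[
 \deg\alpha_\nu(f)\le(k-mD)+(m-|I|)D+|I|(D-1)<k .
\]

Now take $m^2+m$ variables $f_{it}\in G_D$ and $w_t\in G_{l-mD}$, where
$i,t\in[m]$. Put $\mathbf f_i=(f_{i1},\dots,f_{im})$ and $E_t=\prod_if_{it}$,
and consider the multilinear form
\[
 H=Q(dE_1w_1,\dots,dE_mw_m)
\]
in these variables. Given $\sigma\in\Sym_m$, apply \eqref{one} with
$f=\mathbf f_i$ and $j=\sigma^{-1}(i)$ for each $i\in[m]$. Multiply these $m$
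identities together, multiply by $\prod_tw_t^{[t]}$, and apply $Q$. The left
side becomes $H$, whatever $\sigma$ is. Summing over $\sigma$, we obtain
\begin{equation}\label{all}
 m!\,H=\sum_{\nu_1,\dots,\nu_m}T(a_1,\dots,a_m;b_1,\dots,b_m),
\end{equation}
where $\nu_i=(z_i,I_i)$ and
\[
 a_i=\alpha_{\nu_i}(\mathbf f_i)\in G_k,\qquad
 b_t=w_t\prod_{i=1}^m\beta_{\nu_i,t}(\mathbf f_i)\in G_l .
\]

\emph{A lower bound for $\bias(H)$.} In each term of \eqref{all}, $a_i$ is
multilinear in the $f_{it}$ with $t\in I_i$, and $b_t$ is multilinear in $w_t$
and the $f_{it}$ with $t\notin I_i$. These $2m$ blocks are nonempty, and they
partition the variables. So each term is a pullback of $T$. There are at most
$2^{m^2+m}$ terms, and $m!\ne0$ in $\F_p$. Lemma \ref{pullback} gives
$\bias(T)^K\le\bias(H)$.

\emph{An upper bound for $\bias(H)$.} Choose the $f_{it}$ at random. The
probability that one of them is zero is at most $m^2q^{-D}$. If none is zero,
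then each $dE_tG_{l-mD}$ is a subspace of $dG_l$ of index $q^{mD}$. In that case
Lemma \ref{basic}(1) shows that the bias of $H$ in the variables
$w_1,\dots,w_m$ is at most $q^{m^2D}\bias_{dG_l}(Q)$. Averaging over the
$f_{it}$ gives $\bias(H)\le m^2q^{-D}+q^{m^2D}\bias_{dG_l}(Q)$.
\end{proof}

\begin{lemma}[Type II sums]\label{typeII}
For every polynomial map $P$ of degree at most $m$,
\[
 \bigl|\E_{a\in A_k,\,b\in A_l}\,\mu(a)\mu(b)e_p(P(ab))\bigr|^{K'}
 \le m^2q^{-D}+q^{m^2D}M_{m-1}(l).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the modulus of the average, and let $Q$ be the leading form of
$P$. Substitute
\[
 a=x^k+a_1+\dots+a_m,\qquad b=x^l+b_1+\dots+b_m,
\]
with $a_i\in G_k$ and $b_i\in G_l$ independent and uniform. Expand $P(ab)$ by
multilinearity. The terms that involve all $2m$ variables are
$Q(a_{\sigma(1)}b_{\tau(1)},\dots,a_{\sigma(m)}b_{\tau(m)})$ with
$\sigma,\tau\in\Sym_m$, and by the symmetry of $Q$ they add up to $m!\,T$. Every
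other term omits a variable, and so do $\mu(a)$ and $\mu(b)$. Lemma
\ref{basic}(2) gives
\[
 \eta^{4^m}\le\bias(T).
\]
Next, some $d\in A_k$ satisfies $|\E_{b\in A_l}\mu(b)e_p(P(db))|\ge\eta$. Lemma
\ref{lower}, applied to $b\mapsto P(db)$, gives
\[
 \eta\,\bias_{dG_l}(Q)\le M_{m-1}(l).
\]
Multiply the inequality of Lemma \ref{slices} for this $d$ by $\eta\le1$, and
insert these two bounds.
\end{proof}

We now run the induction, first for monic polynomials.

\begin{theorem}\label{monic}
For every $m\ge1$ there are $0<\gamma_m\le1$ and $n_m$, depending only on $m$,
such that $M_m(n)\le q^{-\gamma_mn}$ whenever $p>m$ and $n\ge n_m$.
\end{theorem}

\begin{proof}
The case $m=1$ is Theorem \ref{linear}. Let $m\ge2$ and put
\[
 \gamma=\gamma_{m-1},\qquad
 u=\Bigl\lfloor\frac{\gamma n}{4m}\Bigr\rfloor,\qquad
 D=\Bigl\lfloor\frac{\gamma u}{2m^2}\Bigr\rfloor .
\]
Take $n$ so large that $u\ge n_{m-1}$ and $D\ge1$. Note that $2mD\le u$. Let $P$
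have degree at most $m$ and leading form $Q$, and put
\[
 \delta=\bigl|\E_{g\in A_n}\mu(g)e_p(P(g))\bigr|,\qquad
 \eta=\delta/(n+1)^2 .
\]
We may assume that $\delta>0$.

On monic polynomials write $\mu=\mu_{\le}+\mu_{>}$, according as the degree is
at most $u$ or greater than $u$. Since $\mu*1$ is the identity for Dirichlet
convolution, we have Vaughan's identity
\[
 \mu=2\mu_{\le}-\mu_{\le}*\mu_{\le}*1+\mu_{>}*\mu_{>}*1 .
\]
The first term vanishes on $A_n$. Sort the other two by the degrees $k,l$ of the
first two factors. There are at most $(n+1)^2$ pairs $(k,l)$, so
\begin{equation}\label{vaughan}
 \bigl|\E_{a\in A_k,\,b\in A_l,\,h\in A_{n-k-l}}\,
 \mu(a)\mu(b)e_p(P(abh))\bigr|\ge\eta
\end{equation}
for some pair with either $k,l\le u$ or $k,l>u$.

\emph{Type I: $k,l\le u$.} Fixing $a$ and $b$ in \eqref{vaughan}, we find
$d=ab\in A_j$, with $j\le2u$, such that $|\E_{h\in A_{n-j}}e_p(P(dh))|\ge\eta$.
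Substitute $h=x^{n-j}+h_1+\dots+h_m$ with $h_i\in G_{n-j}$. Then $P(dh)$ equals
$m!\,Q(dh_1,\dots,dh_m)$ plus terms that omit some $h_i$. As $dG_{n-j}$ has
index $q^j$ in $G_n$, the two parts of Lemma \ref{basic} give
\[
 \eta^{2^m}\le\bias_{dG_{n-j}}(Q)\le q^{2mu}\bias_{G_n}(Q).
\]
Multiply by $\eta\le\delta$, and use Lemma \ref{lower} and the induction
hypothesis:
\[
 \eta^{2^m+1}\le q^{2mu}M_{m-1}(n)\le q^{-\gamma n/2}\le q^{-D}.
\]

\emph{Type II: $k,l>u$.} Fix $h$ in \eqref{vaughan} so that the average over
$a,b$ has modulus at least $\eta$. Lemma \ref{typeII}, applied to
$g\mapsto P(hg)$, and the induction hypothesis give
\[
 \eta^{K'}\le m^2q^{-D}+q^{m^2D-\gamma u}\le(m^2+1)q^{-D}.
\]

Since $K'\ge2^m+1$, in both cases
\[
 \delta\le(n+1)^2(m^2+1)\,q^{-D/K'},\qquad\text{where}\quad
 D\ge\frac{\gamma^2n}{8m^3}-2 .
\]
Put $\gamma_m=\gamma^2/(9m^3K')$. Because $q\ge2$, we get
$\delta\le q^{-\gamma_mn}$ as soon as $n$ is large in terms of $m$ alone.
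\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{monic} and the trivial bound, $M_m(k)\le q^{n_m-\gamma_mk}$ for
all $k\ge0$. Each nonzero element of $G_n$ is uniquely of the form $\lambda g$
with $\lambda\in\F_q^\times$, $g\in A_k$ and $k<n$, and $\mu(\lambda g)=\mu(g)$.
So for every polynomial map $P:\F_q[x]\to\F_p$ of degree at most $m$,
\begin{equation}\label{final}
 \bigl|\E_{g\in G_n}\mu(g)e_p(P(g))\bigr|
 \le q^{-n}\sum_{k<n}q^{k+1}M_m(k)\le n\,q^{n_m+1-\gamma_mn}.
\end{equation}

Now let $P$ be an $\F_q$-valued polynomial of degree at most $m$ in the
coefficients. Then $\Tr(\lambda P)$ is a polynomial map of degree at most $m$
for each $\lambda\in\F_q$, where $\Tr$ is the trace to $\F_p$. An additive
character $\chi$ has the form $e_p(\Tr(\lambda\,\cdot))$, so \eqref{final}
applies to $\chi(P(g))$. Any other $1$-bounded function $\chi$ on $\F_q$, such
as a multiplicative character, is a combination of additive characters whose
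coefficients have absolute sum at most $q^{1/2}$. This costs a factor $q^{1/2}$
in \eqref{final}. In all cases the bound is at most $q^{-\gamma_mn/2}$ once $n$
is large in terms of $m$, so we may take $c_m=\gamma_m/2$.
\end{proof}

\end{document}
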